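\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sw}{\mathrm{sw}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp stability for correlation inequalities}
\author{Claude}
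\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pak showed that the Ahlswede--Daykin (AD) inequality on a finite distributive lattice is an equality exactly when the four functions cross-factor. We prove a sharp quantitative form of their theorem. On a product of $n$ chains, discrete or continuous, four functions with defect $\Delta$ are within $C\Delta^{1/(n+1)}$ of cross-factoring in total variation, where $C$ is an absolute constant. For every $n$, this is optimal up to the value of $C$, and it gives sharp stability for the FKG inequality. We also find the equality conditions for the $2m$ functions inequality of Rinott--Saks and Aharoni--Keich, and prove stability for it with the same optimal exponent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
The \emph{Ahlswede--Daykin {\rm(AD)} inequality} \cite{AD78} and its corollary, the \emph{Fortuin--Kasteleyn--Ginibre {\rm(FKG)} inequality} \cite{FKG71}, are basic tools of combinatorics and probability. Their equality cases on finite distributive lattices were found only recently, by Chan and Pak \cite{CP26}. That paper leaves two natural problems open. One is to treat the extensions of the AD inequality to more functions \cite[\S14.5]{CP26}. The other is \emph{stability}: to show that a small defect forces closeness to the equality conditions, at the correct rate. This was open even for the FKG inequality \cite[\S14.1]{CP26}.

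We solve both problems for the $2m$ functions inequality, whose case $m=2$ is the AD inequality. We work on $\rr^n$ with an arbitrary product measure, so finite lattices and continuous densities are covered at once. The functions may vanish, and no regularity is assumed.

\subsection{The $2m$ functions inequality}
Let $m\ge2$ and $n\ge1$. View points $x^1,\dots,x^m\in\rr^n$ as the rows of an $m\times n$ matrix, sort every column in decreasing order, and call the new rows $x^{(1)},\dots,x^{(m)}$. For $m=2$, these are $x^1\vee x^2$ and $x^1\wedge x^2$. Fix a product $\varrho=\varrho_1\otimes\dots\otimes\varrho_n$ of $\si$-finite Borel measures on $\rr$, and write $|f|:=\int f\,d\varrho$.

\begin{thm}[{$2m$ functions inequality \cite{RS93,AK96}}]\label{t:2m}
Let $f_1,\dots,f_m,g_1,\dots,g_m:\rr^n\to\rr_{\ge0}$ be integrable Borel functions, such that
\begin{equation}\label{eq:cond}\tag{cond}
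\prod_{i=1}^m f_i(x^i)\ \le\ \prod_{j=1}^m g_j\big(x^{(j)}\big)\qquad\text{for all }\ x^1,\dots,x^m\in\rr^n.
\end{equation}
Then $|f_1|\cdots|f_m|\le|g_1|\cdots|g_m|$.
\end{thm}

If some $|f_i|=0$, then equality holds exactly when some $|g_j|=0$. We set this case aside. A tuple $\bS=(f_1,\dots,f_m;g_1,\dots,g_m)$ as in the theorem, with all $|f_i|>0$, is called a \emph{system}. Its \emph{defect} is
\[
\Delta\,=\,\Delta(\bS)\ :=\ \log\frac{|g_1|\cdots|g_m|}{|f_1|\cdots|f_m|}\ \ge\ 0.
\]
For a sequence of permutations $\si=(\si_1,\dots,\si_n)\in(S_m)^n$, let
\[
V_{ij}\ :=\ \{t\in[n]\,:\,\si_t(i)=j\}.
\]
Every row and every column of the array $(V_{ij})$ partitions $[n]$.

\begin{definition}[cross-factoring]
A system \emph{cross-factors} if there are $\si\in(S_m)^n$ and Borel functions $h_{ij}:\rr^{V_{ij}}\to\rr_{\ge0}$, such that $\varrho$-almost everywhere
\[
f_i(x)\,=\,\prod_{j=1}^m h_{ij}(x_{V_{ij}})\quad\text{and}\quad g_j(x)\,=\,\prod_{i=1}^m h_{ij}(x_{V_{ij}})\qquad\text{for all }\ i,j.
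\]
Here $h_{ij}$ is a constant when $V_{ij}=\varnothing$.
\end{definition}

\begin{thm}[Equality conditions for the $2m$ functions inequality]\label{t:eq}
A system has defect zero if and only if it cross-factors.
\end{thm}

For $m=2$ and finite chains, this is the main theorem of Chan and Pak \cite[Thm~1.3]{CP26}, in its coordinate form \cite[Thm~8.3]{CP26}. There, all four functions split along one partition of the coordinates. For $m\ge3$, this is no longer so.

\begin{ex}
On $\{0,1\}^2$, take $(f_1,f_2,f_3)=(\one_{10},h,\one_{01})$ and $(g_1,g_2,g_3)=(\one_{11},h,\one_{00})$. This is a system with defect zero for every positive function $h$. Necessarily $\si_1\ne\si_2$, yet $h$ need not be a product.
\end{ex}

\subsection{Stability}
Let $\mu_i$ and $\nu_j$ be the probability measures with densities $f_i/|f_i|$ and $g_j/|g_j|$. Regard $\bmu:=\mu_1\otimes\dots\otimes\mu_m$ and $\bnu:=\nu_1\otimes\dots\otimes\nu_m$ as laws of random $m\times n$ matrices. For a matrix $X$, let $X^\si$ be obtained by moving each entry $(i,t)$ to position $(\si_t(i),t)$. Let $\bmu^\si$ be the law of $X^\si$ for $X\sim\bmu$. Define the \emph{distance to cross-factoring} by
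\[
\dist(\bS)\ :=\ \min_{\si\in(S_m)^n}\|\bnu-\bmu^\si\|,
\]
where $\|\cdot\|$ is the total variation norm, that is, the $L^1$ norm of the density.

To explain the name, take the best $\si$, and let $\la_{ij}$ be the marginal of $\mu_i$ on $V_{ij}$. Passing to marginals gives
\begin{equation}\label{eq:marg}
\Big\|\nu_j-\bigotimes_i\la_{ij}\Big\|\,\le\,\dist(\bS),\qquad
\Big\|\mu_i-\bigotimes_j\la_{ij}\Big\|\,\le\,(m+1)\dist(\bS).
\end{equation}
Conversely, if these $2m$ norms are at most $\ve$ for some $\si$ and some probability measures $\la_{ij}$, then $\dist(\bS)\le2m\ve$. The following is our main result.

\begin{thm}[Stability]\label{t:main}
Every system on $\rr^n$ satisfies
\begin{equation}\label{eq:stab}\tag{Stab}
\dist(\bS)\ \le\ C\,\Delta(\bS)^{1/(n+1)},
\end{equation}
where the constant $C$ can be chosen as follows:
\begin{enumerate}
\item[(i)] in general, $C$ depends only on $m$ and $n$;
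\item[(ii)] for $m=2$, that is, for the AD inequality, $C$ is an absolute constant;
\item[(iii)] if each $\varrho_t$ is supported on at most $\ell$ points, then $C$ depends only on $m$ and $\ell$.
\end{enumerate}
\end{thm}

\begin{thm}[Sharpness]\label{t:sharp}
For all $m\ge2$, $n\ge1$ and $0<\rho\le\frac12$, there is a system on $\{\pm1\}^n$ with $\Delta(\bS)=\log(1+\rho^{n+1})$ and $\dist(\bS)\ge\rho/2$. In particular, $\dist(\bS)\ge\frac12\Delta(\bS)^{1/(n+1)}$.
\end{thm}

Thus the exponent is optimal for all $m$ and $n$, and in (ii) only the absolute constant can be improved.

\begin{rem}
Consider a finite distributive lattice whose poset of join-irreducibles has size $r$ and width $n$. By the theorems of Birkhoff and Dilworth, it is a sublattice of $\{0,1\}^r$, and also of a product of $n$ chains. Extending the functions by zero preserves \eqref{eq:cond}, so our theorems apply to both embeddings. For the first, we get the exponent $1/(r+1)$ with a constant depending only on $m$. For the second, we get the exponent $1/(n+1)$ with a constant independent of the size of the lattice.
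\end{rem}

\subsection{Fortuin--Kasteleyn--Ginibre inequality}
The next result is a quantitative form of \cite[Thm~1.6]{CP26}. Its exponent is also optimal, see Section~\ref{s:sharp}.

\begin{cor}[Stability for the FKG inequality]\label{c:FKG}
Let $\pi$ be a probability measure with a density $p$ with respect to $\varrho$, such that $p(x)p(y)\le p(x\vee y)p(x\wedge y)$ for all $x,y\in\rr^n$. Let $f,g:\rr^n\to[0,1]$ be increasing Borel functions. Then there is a partition $[n]=A\sqcup B$, such that
\[
\|\pi-\pi_A\otimes\pi_B\|\,+\,\E_\pi\big|f-\E_\pi[f\mid x_A]\big|\,+\,\E_\pi\big|g-\E_\pi[g\mid x_B]\big|\ \le\ C\,\Cov_\pi(f,g)^{1/(n+1)}.
\]
Here $\pi_A,\pi_B$ are the marginals of $\pi$, and $C$ is an absolute constant.
\end{cor}

\subsection{Prior work}
Theorem~\ref{t:2m} is due to Rinott--Saks \cite{RS93} and, for finite lattices, to Aharoni--Keich \cite{AK96}. The continuous case of $m=2$ goes back to \cite{BB80,KR80}. The study of equality cases began with \cite{DKW79,AK95}. The work closest to ours is \cite{CP26}, which introduced cross-factoring for four functions and gives a full history. Our proofs do not use its results.

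For product measures, Talagrand \cite{Tal96} bounded the covariance of increasing events from below in terms of influences. For later developments, see \cite{KKM16,DNS21,CLL26}, and see \cite{Tes26} for an analogue for the BK inequality. In their setting these bounds are much stronger than Corollary~\ref{c:FKG}. For a general measure, near independence of the two groups of coordinates is part of the conclusion, and this forces the exponent to depend on $n$.

We borrow several ideas. Coupling the rows one coordinate at a time comes from the transport proof of the AD inequality by Gozlan--Roberto--Samson--Tetali \cite{GRST21}, see also \cite{Slo20,MMR25}. Within one coordinate we use the standard Gumbel-max coupling, see e.g.\ \cite{L+21}. The decomposition into fibers in \S\ref{ss:fibers} is the one behind the Reuter--Lov\'asz--Saks inequality \cite{Reu87,LS06,CP23}. Removing sparse cuts to get components of small diameter, as in Section~\ref{s:sel}, follows the region growing method of Leighton--Rao \cite{LR99}.

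\subsection{Where the exponent comes from}
Take an Ising chain on $n$ sites with neighbor correlation $\rho$, and two increasing functions which depend with strength $\rho$ on its two ends. Their covariance is a product of $n+1$ factors $\rho$. To reach an equality case one must cut one of these $n+1$ links, and this costs about $\rho$.

The proof shows that nothing worse can happen. At a coordinate where the marginals of $\nu_j$ and $\nu_{j+1}$ differ by $\eta$, we can tell which $\mu_i$ occupy the top $j$ rows, with an error of order $\Delta/\eta$. This information passes to a neighboring coordinate across a correlation of size $\eta$, and the error is divided by $\eta$ again. After at most $n-1$ such steps the error is $\Delta/\eta^n$, which equals $\eta$ when $\eta=\Delta^{1/(n+1)}$. The tool behind these steps is a Harnack inequality: multiplying all functions by a bounded function of one coordinate changes the defect by a bounded \emph{factor}.

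\subsection{Paper structure}
Section~\ref{s:def} contains notation and reductions. The coupling and Harnack lemmas are in Section~\ref{s:coup}. In Sections~\ref{s:cost} and~\ref{s:sort} we study one and two coordinates, and in Section~\ref{s:ltg} we show that these control the whole system. We choose the permutations in Section~\ref{s:sel}, which proves Theorem~\ref{t:main}(iii). Part (i) and Theorem~\ref{t:eq} are proved in Section~\ref{s:long}, part (ii) and Corollary~\ref{c:FKG} in Section~\ref{s:four}, and Theorem~\ref{t:sharp} in Section~\ref{s:sharp}. Final remarks are in Section~\ref{s:fin}.

\section{Definitions and notation}\label{s:def}

\subsection{Basic notation}
Let $[n]=\{1,\dots,n\}$ and $[0]=\varnothing$. For a measure $\la$, we write $\la(u)=\int u\,d\la$, and $\la_W$ for the marginal on the coordinates $W\subseteq[n]$. We abbreviate to $\la_t$, $\la_{st}$, $\mu_{i,t}$, and so on. For measures on matrices, subscripts refer to columns. For a probability measure $\la$ and $s\ne t$, let
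\[
K_{st}(\la)\,:=\,\la_{st}-\la_s\otimes\la_t\,,\qquad w_{st}(\la)\,:=\,\|K_{st}(\la)\|.
\]
The measures $\mu_i$ and $\nu_j$ are the \emph{members} of the system. We treat them as $2m$ distinct objects, even when some of them are equal.

\subsection{Operations on systems}
A \emph{positive system} is a system of strictly positive functions on a product $[\ell_1]\times\dots\times[\ell_n]$ of finite chains, with the counting measure. We use three operations.

\emph{Coarsening.} Push all functions forward under $\phi=(\phi_1,\dots,\phi_n)$, where each $\phi_t$ is a nondecreasing map onto a finite chain. The result is a system with the same defect. Indeed, $\phi$ commutes with sorting, so Theorem~\ref{t:2m} applies to the functions $f_i\one_{\phi=x^i}$ and $g_j\one_{\phi=x^{(j)}}$. Taking marginals is a special case.

\emph{Restriction.} Let $\bS$ be positive, and let $X$ be a matrix with columns indexed by $W\subseteq[n]$. The functions $f_i(X^i,\cdot)$ and $g_j(X^{(j)},\cdot)$ of the remaining coordinates form a system, denoted $\bS|X$.

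\emph{Common tilt.} Multiply all $2m$ functions by the same positive function $z$ of one coordinate. The result is a system, denoted $\bS^z$.

\begin{lemma}\label{l:red}
It suffices to prove Theorem~\ref{t:main} for positive systems with $\Delta>0$.
\end{lemma}

\begin{proof}
Coarsen along a refining sequence of finite partitions of $\rr$ into intervals which generates the Borel sets. The defect is unchanged, and the norms of the coarsened measures $\bnu-\bmu^\si$ converge to $\|\bnu-\bmu^\si\|$. So we may assume that the chains are finite; in case (iii) they already are. Now add $\ve$ to each $g_j$ and $\ve'$ to each $f_i$. The right side of \eqref{eq:cond} grows by at least $\ve^m$, and the left side by $O(\ve')$. For $\ve'$ small enough in terms of $\ve$, we get a positive system with positive defect. Both sides of \eqref{eq:stab} are continuous as $\ve\to0$.
\end{proof}

From now on, all systems are positive unless stated otherwise.

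\subsection{A covering lemma}
Let $\phi_1\le\dots\le\phi_N$ be real numbers with gaps $\delta_k:=\phi_{k+1}-\phi_k$, and let $c>0$. Call an index $k<N$ \emph{$c$-good} if $\phi_t-\phi_s\ge c(t-s)$ for all $s\le k<t$, and \emph{$c$-bad} otherwise. The following fact is standard.

\begin{lemma}\label{l:cover}
If the set $U$ of $c$-bad indices is nonempty, then $\sum_{k\in U}\delta_k<2c|U|$.
\end{lemma}

\begin{proof}
The set $U$ is the union of the integer intervals $[s,t)$ with $\phi_t-\phi_s<c(t-s)$. A minimal subfamily with the same union covers each index at most twice. Sum over this subfamily.
\end{proof}

\section{Coupling and Harnack lemmas}\label{s:coup}

\subsection{Setup}
Let $E_k$ be independent exponential random variables of mean one, indexed by a finite chain. For a positive function $f$ on the chain, let $M(f):=\max_k f(k)/E_k$. Then $1/M(f)$ is exponential with rate $|f|$, so $\E\log M(f)=\log|f|+\text{const}$. The maximizer has law $f/|f|$.

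Let $f_i,g_j$ be arbitrary positive functions on the chain, and let $X^i$ be the maximizer for $f_i$. The $X^{(j)}$ are a rearrangement of the $X^i$, so $\prod_jE_{X^{(j)}}=\prod_iE_{X^i}$. Therefore,
\begin{equation}\label{eq:D}
\log\frac{\prod_jg_j(X^{(j)})}{\prod_if_i(X^i)}\ \le\ D:=\log\frac{\prod_jM(g_j)}{\prod_iM(f_i)}\,,\qquad\text{and}\qquad\E D\,=\,\log\frac{\prod_j|g_j|}{\prod_i|f_i|}\,.
\end{equation}
Under \eqref{eq:cond}, we have $D\ge0$. So the defect is the mean of a nonnegative random variable.

\begin{rem}
This also proves Theorem~\ref{t:2m} as stated. Allow the value $\infty$ for functions and integrals, with $0\cdot\infty=0$. Induction and Tonelli's theorem reduce the claim to $n=1$, and truncation reduces it to $0<|f_i|<\infty$. Let $M(f)$ be the supremum of $f(k)/E$ over the points $(k,E)$ of a Poisson process on $\rr\times\rr_{>0}$ with intensity $\varrho\otimes\mathrm{Leb}$. As above, $0<\prod M(f_i)\le\prod M(g_j)$, so all $|g_j|>0$. If they are all finite, take logarithms and expectations.
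\end{rem}

\subsection{Two lemmas}

\begin{lemma}[Coupling lemma]\label{l:coup}
For every system $\bS$ and $W\subseteq[n]$, there is a random matrix $X$ with columns indexed by $W$ and rows $X^i\sim\mu_{i,W}$, such that:
\begin{enumerate}
\item[(a)] $\E\,\Delta(\bS|X)\le\Delta$;
\item[(b)] $\nu_{j,W}(\psi)\le3\big(\E\,\psi(X^{(j)})+\Delta\big)$, for all $j$ and all functions $0\le\psi\le2$;
\item[(c)] the law of $X^{(j)}$ is within $\sqrt{2\Delta}$ of $\nu_{j,W}$, for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to marginals, assume that $W=[n]$. Let $f_{i,[t]}$ and $g_{j,[t]}$ be the marginals on the first $t$ coordinates. Given the first $t-1$ columns, let $X^i_t$ be the maximizer for the function $f_{i,[t]}(X^i_{[t-1]},\cdot)$, using new exponential variables common to all $i$. Then $X^i\sim\mu_i$. By \eqref{eq:D}, the sequence
\[
\sum_j\log g_{j,[t]}\big(X^{(j)}_{[t]}\big)\,-\,\sum_i\log f_{i,[t]}\big(X^i_{[t]}\big),\qquad t=0,1,\dots,n,
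\]
is a supermartingale. This proves (a).

The matrix $X$ does not depend on the $g_j$, and the supermartingale property does not use \eqref{eq:cond}. So we may replace $g_j$ by $g_je^{-\psi}$, for any function $\psi$. Since $\Delta(\bS|X)\ge0$, we obtain
\[
-\E\,\psi(X^{(j)})\ \le\ \Delta+\log\nu_j(e^{-\psi}).
\]
Now (b) follows from $e^{-\psi}\le1-\psi/3$. By the variational formula for relative entropy, the same inequality says that the law of $X^{(j)}$ has entropy at most $\Delta$ relative to $\nu_j$. Pinsker's inequality gives (c).
\end{proof}

\begin{lemma}[Harnack lemma]\label{l:har}
Common tilts at one coordinate satisfy the following.
\begin{enumerate}
\item[(a)] If $z\ge1$, then $\Delta(\bS^z)\le\Delta\cdot\prod_kz(k)$.
\item[(b)] If $(\pi_k)$ is a probability vector, $a_k\ge0$ and $\pi_ka_k\le1$ for all $k$, then
\[
\sum_k\pi_k\,\Delta\big(\bS^{1+a_k\one_k}\big)\ \le\ (2m+1)\Delta.
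\]
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to marginals, assume that $n=1$. The tilt replaces $E_k$ by $E_k/z(k)$, which is exponential with rate $z(k)$. By a change of measure,
\[
\Delta(\bS^z)\ =\ \E\Big[D\,\prod_kz(k)\,e^{-(z(k)-1)E_k}\Big].
\]
Since $D\ge0$, this gives (a).

The sum in (b) equals $\E\big[D\sum_k\pi_k(1+a_k)e^{-a_kE_k}\big]$. Condition on the $2m$ maximizers and on the values of $E_k$ at these points. This determines $D$. Each maximizer $k$ contributes at most $\pi_k+1$ to the inner sum. Every other $E_k$ is conditioned only to exceed a threshold, so its term has conditional mean at most $\pi_k$. Hence the inner sum has conditional mean at most $2m+1$.
\end{proof}

Scaling $z$ does not change the defect, so (a) applies to every positive $z$ after division by its minimum.

\section{Cost lemma}\label{s:cost}

In Sections~\ref{s:cost}--\ref{s:sel}, all chains have at most $\ell$ elements. \emph{The constants implicit in $O(\cdot)$, $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $m$ and $\ell$, and not on $n$.}

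\subsection{Setup}
A \emph{ranking} is a map $r$ from the members to $[m]$, such that $r(\nu_1)\le\dots\le r(\nu_m)$, and each value is taken by equally many $\mu_i$ and $\nu_j$. We use three kinds:
\begin{itemize}
\item the \emph{trivial} ranking $r\equiv1$;
\item a \emph{permutation} $\tau\in S_m$, with $r(\mu_i)=\tau(i)$ and $r(\nu_j)=j$;
\item a \emph{subset} $I\subseteq[m]$, with $r=1$ on $\{\mu_i:i\in I\}\cup\{\nu_j:j\le|I|\}$, and $r=2$ elsewhere.
\end{itemize}

Let $y=(y_1,\dots,y_m)$ be positive functions on $[\ell_t]$. The \emph{tilt by $y$ of type $r$ at $t$} multiplies the function underlying each member $\la$ by $y_{r(\la)}(x_t)$. If all ratios $y_b/y_{b+1}$ are nondecreasing, then the result is a system. Indeed, by exchanging pairs, the product $\prod_jy_{r(\nu_j)}(k_j)$ is largest over rearrangements of $k_1,\dots,k_m$ when these are in decreasing order.

Call $y$ \emph{$c$-standard} if $1\le16^{bk}y_b(k)\le c$ for all $b,k$, and \emph{standard} if this holds with $c=1$. For $4$-standard $y$, the ratios are nondecreasing. The \emph{cost} $\ka_t(r)$ is the defect after the standard tilt of type $r$ at $t$. For $s\ne t$, the cost $\ka_{st}(r,r')$ is the defect after the standard tilts of type $r$ at $s$ and of type $r'$ at $t$.

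Tilting by $y$ at $s$ and by $y'$ at $t$ changes $\Delta$ to $\Delta+\Psi(y,y')$, where $\Psi=\log(G/F)$ and
\[
G:=\prod_j\nu_{j,st}\big(y_{r(\nu_j)}\otimes y'_{r'(\nu_j)}\big),\qquad
F:=\prod_i\mu_{i,st}\big(y_{r(\mu_i)}\otimes y'_{r'(\mu_i)}\big)
\]
are polynomials in the variables $y_b(k)$, $y'_b(k)$. Let $\Omega$ be the region where all variables lie in $[16^{-m\ell},1]$. On $\Omega$, we have $F\asymp G\asymp1$. In particular, every cost is $\Delta+O(1)$, and for permutations we have
\begin{equation}\label{eq:upper}
\ka_t(\si_t)\,\lesssim\,\Delta+\sum_i\|\mu_{i,t}-\nu_{\si_t(i),t}\|,\qquad
\ka_{st}(\si_s,\si_t)\,\lesssim\,\Delta+\|(\bnu-\bmu^\si)_{st}\|.
\end{equation}
The next lemma gives bounds in the opposite direction.

\begin{lemma}[Cost lemma]\label{l:cost}
Let $v,v'$ be $2$-standard, and let $\ve:=\Delta+\Psi(v,v')$. Then $\Delta\lesssim\ve$, and $\Psi$ and its first and second derivatives are $O(\ve)$ on $\Omega$. The same holds for a tilt at a single coordinate.
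\end{lemma}

\begin{proof}
The claim is clear for $\ve\ge1$, so let $\ve<1$. Let $u_b,u'_b$ be functions with values in $[1,2]$. Each member involves only one of the $u_b$, so
\[
\Delta+\Psi(vu,v')\ =\ \ve+\sum_b\psi_b(u_b),\qquad\text{where }\ \psi_b(1)=0.
\]
The left side is a defect, hence nonnegative. Varying only $u_b$ gives $\psi_b\ge-\ve$. Taking all $u_b$ equal to one function $z$ is a common tilt, so $\sum_b\psi_b(z)\lesssim\ve$ by Lemma~\ref{l:har}(a). Together these give $|\psi_b|\lesssim\ve$ for each $b$. Repeating the argument at $t$, with $vu$ fixed, we obtain
\[
0\ \le\ \Delta+\Psi(vu,v'u')\ \lesssim\ \ve.
\]
Thus the polynomial $e^\Delta G-F$ is $O(\ve)$ on a box in $\Omega$ with sides $\gtrsim1$. Its degree and number of variables are bounded, so its coefficients are $O(\ve)$ by interpolation. Setting all variables to $1$ gives $e^\Delta-1\lesssim\ve$. Hence $G-F$ also has coefficients $O(\ve)$, and the claim follows.
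\end{proof}

\subsection{Consequences}
By the lemma, replacing standard tilts with $2$-standard tilts changes a cost by a bounded factor. Also, $\Omega$ contains $y\equiv1$. Hence
\begin{equation}\label{eq:mono}
\Delta\ \lesssim\ \ka_t(r')\ \lesssim\ \ka_{st}(r,r').
\end{equation}
By Lemma~\ref{l:har}(a), a tilt of trivial type changes a defect by a bounded factor.

Now differentiate $\Psi$ at the point where all variables equal $1$. The first derivatives give
\begin{equation}\label{eq:first}
\Big\|\sum_{r(\nu_j)=b}\nu_{j,t}\,-\sum_{r(\mu_i)=b}\mu_{i,t}\Big\|\ \lesssim\ \ka_t(r)\qquad\text{for all }\ b.
\end{equation}
For the trivial ranking, the first and second derivatives give
\begin{equation}\label{eq:second}
\Big\|\sum_j\nu_{j,t}-\sum_i\mu_{i,t}\Big\|\,\lesssim\,\Delta,\qquad
\Big|\sum_j\nu_j(x_t)^2-\sum_i\mu_i(x_t)^2\Big|\,\lesssim\,\Delta.
\end{equation}
The mixed derivative in $y_b$ and $y'_{b'}$ is $\sum K_{st}(\nu_j)-\sum K_{st}(\mu_i)$, summed over the members with $r=b$ and $r'=b'$. If $r$ is a permutation $\tau$ and $b=j=\tau(i)$, then only $\mu_i$ and $\nu_j$ can occur. Taking $r'$ trivial and using \eqref{eq:first}, we get
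\begin{equation}\label{eq:match}
\|\mu_{i,s}-\nu_{j,s}\|+\|K_{st}(\mu_i)-K_{st}(\nu_j)\|\ \lesssim\ \ka_s(\tau)\qquad\text{if }\ \tau(i)=j.
\end{equation}
If $r'$ separates the two members, then each occurs alone, and
\begin{equation}\label{eq:split}
w_{st}(\mu_i)+w_{st}(\nu_j)\ \lesssim\ \ka_{st}(\tau,r')\qquad\text{if }\ \tau(i)=j\ \text{ and }\ r'(\mu_i)\ne r'(\nu_j).
\end{equation}

\section{Sorting and transfer lemmas}\label{s:sort}

\subsection{One coordinate}
For $1\le j<m$, define the \emph{gap} $\gamma_{j,t}:=\|\nu_{j,t}-\nu_{j+1,t}\|$.

\begin{lemma}[Sorting lemma]\label{l:sort}
For every $t$, there is a permutation $\tau_t$, such that the sets $I_{j,t}:=\tau_t^{-1}([j])$ satisfy the following for all $1\le j<m$:
\begin{enumerate}
\item[(a)] $\ka_t(\tau_t)\lesssim\Delta+\sqrt\Delta$;
\item[(b)] $\gamma_{j,t}\,\ka_t(I_{j,t})\lesssim\Delta$;
\item[(c)] if neither of the sets $I$ and $I_{j,t}$ contains the other, then $\gamma_{j,t}\lesssim\ka_t(I)+\sqrt\Delta$.
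\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $n=1$ and $\Delta\le1$, and we omit $t$. For $I\subseteq[m]$, define the signed measure
\[
\cE_I\ :=\ \sum_{l\le|I|}\nu_l\,-\,\sum_{i\in I}\mu_i\,.
\]

We first show that $\cE_I(\chi)\ge-\Delta$, where $\chi$ is the indicator of $\{x\ge k\}$ and $k\ge2$. Let $a_1\ge\dots\ge a_m$ be the numbers $\mu_i(\chi)$ in decreasing order, and let $b_l:=\nu_l(\chi)$. Coarsen by $\chi$. Then \eqref{eq:cond} gives
\[
0\ \le\ \Delta+\sum_{l\le h}\log\frac{b_l}{a_l}+\sum_{l>h}\log\frac{1-b_l}{1-a_l}\qquad\text{for all }\ 0\le h\le m.
\]
Let $1=c_0\ge c_1\ge\dots\ge c_{m+1}=0$. Average these inequalities with weights $c_h-c_{h+1}$, and use $\log y\le y-1$. We get
\[
0\ \le\ \Delta+\sum_{l=1}^m(b_l-a_l)\,\frac{c_l-a_l}{a_l(1-a_l)}\,.
\]
Take $c_l=2a_l-a_l^2$ for $l\le|I|$, and $c_l=a_l$ for $l>|I|$. This gives $\sum_{l\le|I|}(b_l-a_l)\ge-\Delta$, as required.

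The measure $\cE_I$ has total mass zero, and the function $x-1$ is the sum of all the indicators $\chi$. Therefore,
\begin{equation}\label{eq:maj}
\cE_I(x)\ \ge\ -\ell\Delta\qquad\text{and}\qquad\|\cE_I\|\ \lesssim\ |\cE_I(x)|+\Delta.
\end{equation}

Let $p_i:=\mu_i(x)$ and $q_j:=\nu_j(x)$. Relabel the $\mu_i$ so that $p_1\ge\dots\ge p_m$, and let $\tau$ be the identity. Summation by parts gives
\[
\sum_jq_j^2-\sum_jp_j^2\ =\ \sum_j(q_j-p_j)^2+2\sum_{j<m}(p_j-p_{j+1})\,\cE_{[j]}(x)+2p_m\,\cE_{[m]}(x).
\]
The left side is $O(\Delta)$ by \eqref{eq:second}, and each term on the right is at least $-O(\Delta)$ by \eqref{eq:maj}. So every term is $O(\Delta)$. Using \eqref{eq:maj} again, we obtain
\[
\|\cE_{[j]}\|\lesssim\sqrt\Delta,\qquad\|\nu_j-\mu_j\|\lesssim\sqrt\Delta,\qquad(p_j-p_{j+1})\,\|\cE_{[j]}\|\lesssim\Delta.
\]
Part (a) now follows from \eqref{eq:upper}. For $I=[j-1]\cup\{j+1\}$, we have $\cE_I=\cE_{[j]}+\mu_j-\mu_{j+1}$. Applying \eqref{eq:maj} to this set gives
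\begin{equation}\label{eq:gap}
\gamma_j\ \lesssim\ p_j-p_{j+1}+\sqrt\Delta,\qquad\text{and hence}\qquad\gamma_j\,\|\cE_{[j]}\|\ \lesssim\ \Delta.
\end{equation}

For (b), let $v$ be standard. Then
\[
\ka([j])\ =\ \Delta+\sum_{l\le j}\log\frac{\nu_l(v_1)}{\mu_l(v_1)}+\sum_{l>j}\log\frac{\nu_l(v_2)}{\mu_l(v_2)}\,.
\]
By Taylor's formula, each logarithm equals $(\cE_{[l]}-\cE_{[l-1]})(v_b)/\nu_l(v_b)+O(\Delta)$, with $b=1$ or $2$. Sum by parts, using $|1/\nu_l(v_b)-1/\nu_{l+1}(v_b)|\lesssim\gamma_l$. By \eqref{eq:gap} and \eqref{eq:second}, this gives
\[
\ka([j])\ \lesssim\ \Delta+\sum_{l<m}\gamma_l\|\cE_{[l]}\|+\|\cE_{[j]}\|+\|\cE_{[m]}\|\ \lesssim\ \Delta+\|\cE_{[j]}\|.
\]
Multiplying by $\gamma_j$ proves (b).

For (c), there are $i'\le j<i$ with $i\in I$ and $i'\notin I$. Apply \eqref{eq:maj} to the set obtained from $I$ by replacing $i$ with $i'$. This gives $\cE_I(x)\ge p_{i'}-p_i-\ell\Delta\ge p_j-p_{j+1}-\ell\Delta$. Now use \eqref{eq:first} and \eqref{eq:gap}.
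\end{proof}

\subsection{Two coordinates}

\begin{lemma}[Transfer lemma]\label{l:trans}
Let $s\ne t$, and let $I\subset[m]$ have size $j$, where $1\le j<m$. Then there is a set $I'\subset[m]$ of size $j$, such that:
\begin{enumerate}
\item[(a)] $\max\{w_{st}(\nu_j),w_{st}(\nu_{j+1})\}\cdot\ka_t(I')\,\lesssim\,\ka_s(I)$;
\item[(b)] $w_{st}(\mu_i)\lesssim\sqrt{\ka_s(I)}$, for all $i$ in the symmetric difference of $I$ and $I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the maximum in (a), and let $\ve:=\ka_s(I)$. We may assume that $\ve\le1$, since otherwise $I'=I$ works. Say $w=w_{st}(\nu_j)$; the other case is the same. Apply the standard tilt of type $I$ at $s$, and let $\la$ be the resulting version of $\nu_j$.

For any probability measure, $w_{st}$ is comparable to the largest absolute value of a $2\times2$ minor of its marginal on $\{s,t\}$. Indeed, the entries of $K_{st}$ are sums of such minors, and the marginal differs from a rank one matrix by $K_{st}$. Hence $w_{st}(\la)\asymp w$.

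Multiplying $\la$ by $1+\one_{x_s=k}$ and normalizing changes $\la_t$ by $K_{st}(\la)(k,\cdot)/(1+\la_s(k))$. For some $k$, this change has norm $\gtrsim w$. The members $\nu_j$ and $\nu_{j+1}$ have different ranks, so we can modify the tilt in this way without affecting $\nu_{j+1}$. Thus one of two $2$-standard tilts of type $I$ at $s$ gives a system $\bS'$ with $\gamma_{j,t}(\bS')\gtrsim w$. By the cost lemma, $\Delta(\bS')\lesssim\ve$.

Apply the sorting lemma to $\bS'$ at $t$. Let $\tau$ be the resulting permutation, and let $I':=\tau^{-1}([j])$. The costs of $\bS'$ at $t$ are defects of $2$-standard tilts of $\bS$ at $s$ and $t$. Hence
\[
w\cdot\ka_{st}(I,I')\,\lesssim\,\ve\qquad\text{and}\qquad\ka_{st}(I,\tau)\,\lesssim\,\sqrt\ve.
\]
The first bound and \eqref{eq:mono} give (a). If $i$ lies in exactly one of $I$ and $I'$, then the ranking $I$ separates $\mu_i$ from $\nu_{\tau(i)}$. So the second bound and \eqref{eq:split}, with $s$ and $t$ exchanged, give (b).
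\end{proof}

\section{Local-to-global lemma}\label{s:ltg}

\subsection{Setup}
For $\si\in(S_m)^n$, define the \emph{total cost}
\[
R(\si)\ :=\ n\sqrt\Delta\,+\,\sum_t\ka_t(\si_t)\,+\sum_{s<t\,:\ \si_s\ne\si_t}\ka_{st}(\si_s,\si_t).
\]

\begin{lemma}[Local-to-global lemma]\label{l:ltg}
Let $\la_{ij}$ be the marginal of $\mu_i$ on $V_{ij}$. Then, for all $i$ and $j$,
\[
\Big\|\mu_i-\bigotimes_j\la_{ij}\Big\|\,\lesssim\,R(\si)\qquad\text{and}\qquad\Big\|\nu_j-\bigotimes_i\la_{ij}\Big\|\,\lesssim\,R(\si).
\]
In particular, $\|\bnu-\bmu^\si\|\lesssim R(\si)$.
\end{lemma}

\subsection{Proof of Lemma~\ref{l:ltg}}
For a probability measure $\la$ and disjoint sets $A,B,W\subseteq[n]$, let
\[
\beta_\la(A;B\mid W)\ :=\ \E_{x\sim\la}\,\big\|\la_B(\cdot\mid x_A,x_W)-\la_B(\cdot\mid x_W)\big\|.
\]
This is symmetric in $A$ and $B$, and $\beta_\la(s;t\mid W)=\E\,w_{st}\big(\la(\cdot\mid x_W)\big)$. By the triangle inequality,
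\[
\beta_\la(A\cup A';B\mid W)\ \le\ \beta_\la(A;B\mid W)+\beta_\la(A';B\mid W\cup A).
\]
Given a partition of $[n]$, split off its blocks one at a time and apply this inequality repeatedly. We find that the distance from $\la$ to the product of its marginals on the blocks is at most $\sum\beta_\la(s;t\mid W_{st})$, for some sets $W_{st}$. Here the sum is over pairs $\{s,t\}$ in different blocks.

We claim that for every $W$ avoiding $s$ and $t$,
\begin{equation}\label{eq:beta}
\beta_\la(s;t\mid W)\ \lesssim\ \ka_{st}(\si_s,\si_t),
\end{equation}
whenever $\la=\mu_i$ with $\si_s(i)\ne\si_t(i)$, or $\la=\nu_j$ with $\si_s^{-1}(j)\ne\si_t^{-1}(j)$.

Let $\bS'$ be the tilted system which defines $\ka_{st}(\si_s,\si_t)$, and let $X$ be given by the coupling lemma for $\bS'$ and $W$. Tilting commutes with restriction, so $\Delta(\bS'|X)$ is the cost $\ka_{st}(\si_s,\si_t)$ of the system $\bS|X$. For $i$ and $j$ as in the claim, \eqref{eq:split} applied to $\bS|X$ gives
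\[
w_{st}\big(\mu_i(\cdot\mid X^i)\big)\,\lesssim\,\Delta(\bS'|X),\qquad w_{st}\big(\nu_j(\cdot\mid X^{(j)})\big)\,\lesssim\,\Delta(\bS'|X).
\]
Take expectations, using Lemma~\ref{l:coup}(a), and also Lemma~\ref{l:coup}(b) for $\nu_j$. This proves \eqref{eq:beta}, except that $x_W$ is drawn from the member of $\bS'$ corresponding to $\la$. That member is pointwise comparable to $\la$, so the claim follows.

Thus $\mu_i$ is within $O(R(\si))$ of the product of its marginals on $V_{i1},\dots,V_{im}$, and likewise for $\nu_j$ and $V_{1j},\dots,V_{mj}$. It remains to compare the marginals of $\mu_i$ and $\nu_j$ on $V_{ij}$.

Let $X$ now be given by the coupling lemma for $\bS$ and $W=[n]$. By the rearrangement inequality, the integer
\[
N_t\ :=\ \sum_jj\cdot\big(X_t^{\si_t^{-1}(j)}-X_t^{(j)}\big)
\]
is nonnegative, and is zero only if column $t$ of $X^\si$ is sorted. By Lemma~\ref{l:coup}(c) and \eqref{eq:first}, we have $\E N_t\lesssim\ka_t(\si_t)+\sqrt\Delta$. So with probability $1-O(R(\si))$ all columns of $X^\si$ are sorted, in which case $X^i$ and $X^{(j)}$ agree on $V_{ij}$. One more use of Lemma~\ref{l:coup}(c) completes the proof. \qed

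\section{Selection lemma}\label{s:sel}

\subsection{Setup}
The permutations $\tau_t$ from the sorting lemma can have a large total cost, since they may break near ties differently at strongly correlated coordinates. We now break the ties consistently.

\begin{lemma}[Selection lemma]\label{l:sel}
There is a constant $Q=Q(m,\ell)$ with the following property. If $\eta:=Q\Delta^{1/(n+1)}$ lies in $(0,1]$, then $R(\si)\lesssim\eta$ for some $\si\in(S_m)^n$.
\end{lemma}

Since $\dist(\bS)\le2$, Lemmas~\ref{l:red}, \ref{l:ltg} and~\ref{l:sel} imply Theorem~\ref{t:main}(iii).

\subsection{Proof of Lemma~\ref{l:sel}}
The constant $Q$ will be large, and the implicit constants below do not depend on it. Let $\theta:=\eta/n^2$. Since $\Delta=(\eta/Q)^{n+1}$, we have $\Delta\le\theta^2/Q$ for $Q\ge16$.

\smallskip
\noindent\textbf{Step 1. Classes.}
For each $t$, cut the sequence $\nu_1,\dots,\nu_m$ into intervals at the places where $\gamma_{j,t}>\theta$. Put $\mu_i$ in the class of $\nu_{\tau_t(i)}$. This defines an equivalence relation $\sim_t$ on the members. By Lemma~\ref{l:sort}(a), \eqref{eq:first} and \eqref{eq:upper},
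\begin{equation}\label{eq:class}
\ka_t(\tau)\,\lesssim\,\theta\qquad\text{for every }\ \tau\in S_m\ \text{ with }\ \mu_i\sim_t\nu_{\tau(i)}\ \text{ for all }i.
\end{equation}
Any $\mu_i$ and $\nu_j$ in one class are matched by some such $\tau$. By \eqref{eq:match}, if $\la\sim_t\la'$, then $|w_{st}(\la)-w_{st}(\la')|\lesssim\theta$ for all $s\ne t$.

\smallskip
\noindent\textbf{Step 2. Graphs.}
For each member $\la$, we build a graph $\Gamma(\la)$ on $[n]$, in which the edge $st$ has weight $w_{st}(\la)$. A \emph{bundle} over $st$ is a class of the equivalence relation generated by $\sim_s$ and $\sim_t$. By Step 1, the weights $w_{st}$ within a bundle differ by $O(\theta)$. If they are all at least $\theta$, then they are comparable, and we put $st$ in the graphs of all members of the bundle. Otherwise they are all $O(\theta)$, and we put $st$ in none of these graphs.

Suppose that a component of some $\Gamma(\la)$ splits into nonempty sets $V'$ and $V''$, such that the edges between them have total weight at most $\theta|V'||V''|$. Delete each of these edges from the graphs of all members in the bundle of $\la$ over that edge. This removes a total weight of $O(\theta|V'||V''|)$, and disconnects $|V'||V''|$ pairs of vertices in $\Gamma(\la)$. Repeat while possible. At most $2mn^2$ pairs are ever disconnected, so the final graphs have the following properties:
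\begin{enumerate}
\item[(G1)] every edge has weight at least $\theta$;
\item[(G2)] if $\la\sim_t\la'$, then $\Gamma(\la)$ and $\Gamma(\la')$ have the same edges at $t$, with comparable weights;
\item[(G3)] $\sum_\la\sum_{st\notin\Gamma(\la)}w_{st}(\la)\lesssim\eta$;
\item[(G4)] every cut $(V',V'')$ of a component has weight greater than $\theta|V'||V''|$.
\end{enumerate}

\smallskip
\noindent\textbf{Step 3. Trees.}
We claim that every component $V$ of $\Gamma(\la)$ has a spanning tree, in which every path $P$ with $p$ edges satisfies
\begin{equation}\label{eq:path}
\prod_{st\in P}w_{st}(\la)\ \ge\ e^{-36n}\eta^p.
\end{equation}
Give the edge $st$ the length $\max\{0,\log(\eta/w_{st}(\la))\}$. Fix a vertex, and number the $N$ vertices of $V$ by their distances $0=\phi_1\le\dots\le\phi_N$ from it. Suppose that $k\le N/2$ is $1$-good. An edge $st$ with $s\le k<t$ has length at least $\phi_t-\phi_s\ge\max\{t-s,\delta_k\}$. By (G4),
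\[
\frac{\eta k^2}{n^2}\ \le\ \theta k(N-k)\ <\ \eta\,e^{-\delta_k/2}\sum_{h\ge1}h\,e^{-h/2}\ \le\ 4\eta\,e^{-\delta_k/2}.
\]
Hence $\delta_k\le4\log(2n/k)$, and these gaps add up to at most $4n\log(2e)\le7n$. By Lemma~\ref{l:cover}, the $1$-bad gaps add up to at most $2n$. So every ball of radius $9n$ contains more than half of $V$, and $V$ has diameter at most $18n$. In a tree of shortest paths from one vertex, all paths have length at most $36n$. This gives \eqref{eq:path}.

\smallskip
\noindent\textbf{Step 4. Twins.}
Call $\la$ and $\la'$ \emph{twins at $t$} if $\la\sim_s\la'$ for all $s$ in the component $V$ of $t$ in $\Gamma(\la)$. By (G2), the set $V$ is then also a component of $\Gamma(\la')$. So this is an equivalence relation, and the twins of $\la$ are the same at all vertices of $V$.

We claim that \emph{every twin class contains equally many $\mu_i$ and $\nu_j$}. The twin classes at $t$ partition the members, so it suffices to show that each contains at least as many $\mu_i$ as $\nu_j$.

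Take a twin class which contains some $\nu_j$, and let $V$ be its component. The indices of its members $\nu_j$ form an intersection of intervals, so these members are $\nu_{a+1},\dots,\nu_{a'}$ for some $0\le a<a'\le m$. Fix a spanning tree $T$ of $V$ in $\Gamma(\nu_{a'})$, as in Step 3. For $b\in\{a,a'\}$ and $s\in V$, we define sets $J_{b,s}\subseteq[m]$ of size $b$.

If $b=0$ or $b=m$, there is only one choice. Otherwise $\nu_b$ and $\nu_{b+1}$ are not twins, so $\gamma_{b,o}>\theta$ for some $o\in V$. Root the tree $T$ at $o$, and let $J_{b,o}:=I_{b,o}$. By Lemma~\ref{l:sort}(b), this set has cost $O(\Delta/\theta)$. Define the other sets by applying the transfer lemma from each parent to its children. One of $\nu_b,\nu_{b+1}$ lies in the twin class, so (G2) and \eqref{eq:path} show that at depth $p$,
\[
\ka_s(J_{b,s})\ \le\ \frac{C^n\Delta}{\theta\,\eta^p}\ =\ \frac{C^nn^2\,\eta^{n-p}}{Q^{n+1}}\,,\qquad\text{where }\ C=C(m,\ell).
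\]
Choose $Q$ so that $C^nn^6\le Q^n$ for all $n$. Every vertex has $p\le n-1$, and so has cost at most $\theta/Q$. Every parent has $p\le n-2$, and so has cost at most $\theta^2/Q$. For large $Q$, this has two consequences.
\begin{enumerate}
\item[(T1)] If an edge $st$ of $T$ lies in $\Gamma(\mu_i)$, then $i\in J_{b,s}$ if and only if $i\in J_{b,t}$. Otherwise, Lemma~\ref{l:trans}(b) gives $w_{st}(\mu_i)\lesssim\theta/\sqrt Q$, contrary to (G1).
\item[(T2)] If $\gamma_{j,s}>\theta$, then one of the sets $J_{b,s}$ and $I_{j,s}$ contains the other. This follows from Lemma~\ref{l:sort}(c).
\end{enumerate}
Both statements are trivial for $b=0$ and $b=m$.

Fix $s\in V$ and take $i\in J_{a',s}\smallsetminus J_{a,s}$. There are at least $a'-a$ such $i$. Let $\nu_{c+1},\dots,\nu_{c'}$ be the interval from Step 1 at $s$ which contains $\nu_{a+1},\dots,\nu_{a'}$. By (T2), we have $I_{c,s}\subseteq J_{a,s}$ and $J_{a',s}\subseteq I_{c',s}$. Hence $c<\tau_s(i)\le c'$, that is, $\mu_i\sim_s\nu_{a'}$. By (G2), all edges of $T$ at $s$ lie in $\Gamma(\mu_i)$. By (T1), we get $i\in J_{a',t}\smallsetminus J_{a,t}$ for every neighbor $t$ of $s$ in $T$. Continuing through the tree, we find that $\mu_i\sim_t\nu_{a'}$ for all $t\in V$. So $\mu_i$ lies in the twin class, and the claim is proved.

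\smallskip
\noindent\textbf{Step 5. Permutations.}
Define $\si_t$ by matching the $\mu_i$ to the $\nu_j$ within each twin class at $t$, in increasing order of indices. By \eqref{eq:class}, we have $\ka_t(\si_t)\lesssim\theta$. If $st\in\Gamma(\la)$, then $\la$ has the same twin class at $s$ and at $t$, and hence the same partner.

Fix $s\ne t$. If $\si_s(i)=\si_t(i)=j$, then $\|\mu_{i,st}-\nu_{j,st}\|\lesssim\theta$ by \eqref{eq:match}. Every other member $\la$ has $st\notin\Gamma(\la)$. For these members, replace $\la_{st}$ by $\la_s\otimes\la_t$, and then match the one-dimensional marginals by \eqref{eq:match}. With \eqref{eq:upper}, this gives
\[
\ka_{st}(\si_s,\si_t)\ \lesssim\ \Delta+\|(\bnu-\bmu^\si)_{st}\|\ \lesssim\ \theta\,+\sum_{\la\,:\ st\notin\Gamma(\la)}w_{st}(\la).
\]
Summing and using (G3), we conclude that $R(\si)\lesssim n^2\theta+\eta\lesssim\eta$. \qed

\section{Long chains and equality conditions}\label{s:long}

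\subsection{Proof of Theorem~\ref{t:main}(i)}
Here the chains have arbitrary lengths, and implicit constants depend only on $m$ and $n$. We use a random common tilt to make the distance visible on a bounded number of points. Let $H^\si:=\bnu-\bmu^\si$. We may assume that all $H^\si\ne0$.

For each $\si$, independently draw a matrix $Y_\si$, which equals $Y$ with probability $|H^\si(Y)|/\|H^\si\|$. Reveal the entries of these matrices one at a time. Each coordinate $t$ receives $N:=m(m!)^n$ entries. Start with $z_1=\dots=z_n\equiv1$. When an entry in column $t$ has conditional law $\pi$ given the past, and takes the value $k$, add $1/\pi_k$ to $z_t(k)$. At the end, let $\bS'$ be obtained by multiplying all functions by $z(x):=\prod_tz_t(x_t)$, and let $\Delta':=\Delta(\bS')$.

Each step is a common tilt as in Lemma~\ref{l:har}(b), with $a_k=1/(\pi_kz_t(k))$ for $\pi_k>0$. Hence $\E\Delta'\le(2m+1)^{nN}\Delta$. For fixed $x$, each increment of $z_t(x_t)$ has conditional mean at most $1$. Expanding the product gives $\E z(x)\le(N+1)^n$. By Markov's inequality, there is an outcome with
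\[
\Delta'\lesssim\Delta,\qquad G:=\prod_j\nu_j(z)\lesssim1,\qquad F:=\prod_i\mu_i(z)\lesssim1.
\]
Fix this outcome. Since $G/F=e^{\Delta'-\Delta}$, we have $|G-F|\lesssim\Delta$.

Coarsen each chain of $\bS'$ into at most $2N+1$ intervals, so that every revealed value is an interval by itself. Apply Theorem~\ref{t:main}(iii) to the result, and let $\si$ attain the distance there. The matrix $Y:=Y_\si$ is a cell of the coarsening. Therefore, the measures $\bnu'$ and $\bmu'$ of the system $\bS'$ satisfy
\[
\big|\bnu'(Y)-(\bmu')^\si(Y)\big|\ \lesssim\ \Delta^{1/(n+1)}.
\]
By construction, $Z:=\prod_{j,t}z_t(Y^j_t)$ is at least the reciprocal of the probability of drawing $Y$. Hence
\[
\|H^\si\|\ \le\ Z\,|H^\si(Y)|\ =\ \big|G\,\bnu'(Y)-F\,(\bmu')^\si(Y)\big|\ \lesssim\ \Delta^{1/(n+1)}+\Delta.
\]
Since also $\|H^\si\|\le2$, this proves \eqref{eq:stab}. \qed

\subsection{Proof of Theorem~\ref{t:eq}}
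Let $\bS$ be any system on $\rr^n$. If it cross-factors, then both $\prod_i|f_i|$ and $\prod_j|g_j|$ equal the product of the integrals of all $h_{ij}$.

Conversely, let $P:=\prod_i|f_i|=\prod_j|g_j|$. By Theorem~\ref{t:main}(i) and \eqref{eq:marg}, we have $\mu_i=\bigotimes_j\la_{ij}$ and $\nu_j=\bigotimes_i\la_{ij}$ for some $\si$. Take $h_{ij}$ to be the density of $\la_{ij}$ multiplied by $(|f_i||g_j|)^{1/m}P^{-1/m^2}$. \qed

\section{Stability for the AD and FKG inequalities}\label{s:four}

\subsection{Setup}
In this section $m=2$, the chains have arbitrary lengths, and all implicit constants are absolute. We may assume that $0<\Delta\le1$ and $|f_1|=|f_2|=1$. Write $S_2=\{\id,\sw\}$. A choice of $\si$ is a partition $[n]=A\sqcup B$, with $\si_t=\id$ on $A$ and $\si_t=\sw$ on $B$.

For a signed measure in one or two coordinates, let $\|\cdot\|_\square$ be the largest absolute value that it takes on a set $\{x_t\ge k\}$ or $\{x_s\ge k,\,x_t\ge k'\}$, respectively. Define
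\begin{align*}
\alpha_t\ &:=\ \Delta+\|\mu_{1,t}-\nu_{1,t}\|_\square+\|\mu_{2,t}-\nu_{2,t}\|_\square\,,\\
\alpha'_t\ &:=\ \Delta+\|\mu_{2,t}-\nu_{1,t}\|_\square+\|\mu_{1,t}-\nu_{2,t}\|_\square\,,
\end{align*}
and let $\zeta_{st}$ be the sum of $\|K_{st}(\la)\|_\square$ over the four members $\la$.

\begin{lemma}\label{l:prod}
We have $\alpha_t\,\alpha'_t\lesssim\Delta$ for all $t$, and $\alpha_t\,\zeta_{st}\lesssim\alpha_s$ for all $s\ne t$.
\end{lemma}

\begin{proof}
Each norm in the statement is attained at one threshold in each coordinate. Coarsen the system, keeping only these thresholds. This changes none of the quantities, so we may assume that the chains have at most $9$ elements. Then \eqref{eq:upper}--\eqref{eq:split} give
\[
\alpha_t\asymp\ka_t(\id),\qquad\alpha'_t\asymp\ka_t(\sw),\qquad\alpha_s\asymp\ka_s(\id),\qquad\zeta_{st}\lesssim\ka_{st}(\id,\sw).
\]
For $m=2$, the rankings $\tau_t$ and $I_{1,t}$ coincide. By \eqref{eq:upper}--\eqref{eq:first}, the other permutation has cost $O(\ka_t(\tau_t)+\gamma_{1,t})$. So parts (a) and (b) of the sorting lemma give $\ka_t(\id)\,\ka_t(\sw)\lesssim\Delta$, for every system with bounded defect. This is the first claim.

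Apply the same bound to the system obtained by the standard tilt of type $\id$ at $s$. We get $\ka_{st}(\id,\id)\,\ka_{st}(\id,\sw)\lesssim\ka_s(\id)$. Now \eqref{eq:mono} gives the second claim.
\end{proof}

\subsection{Fibers}\label{ss:fibers}

\begin{lemma}\label{l:fib}
For every partition $[n]=A\sqcup B$, we have
\[
\|\bnu-\bmu^\si\|\ \lesssim\ n\sqrt\Delta+\sum_{s\in A}\alpha_s+\sum_{t\in B}\alpha'_t+\sum_{s\in A,\ t\in B}(\alpha_s+\alpha'_t+\zeta_{st}).
\]
\end{lemma}

\begin{proof}
Let $\omega$ be a $2\times n$ matrix with rows in the lattice. For $x\in\{0,1\}^n$, let $\omega[x]$ be the point whose coordinate $t$ is the larger entry of column $t$ if $x_t=1$, and the smaller entry if $x_t=0$. Write $\bar x:=\one-x$, and define
\[
f_\omega(x):=f_1(\omega[x])\,f_2(\omega[\bar x]),\qquad g_\omega(x):=g_1(\omega[x])\,g_2(\omega[\bar x]).
\]
Apply \eqref{eq:cond} to the pairs $(\omega[x],\omega[y])$ and $(\omega[\bar y],\omega[\bar x])$, and multiply. This gives
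\[
f_\omega(x)\,f_\omega(\bar y)\ \le\ g_\omega(x\vee y)\,g_\omega(\overline{x\wedge y}).
\]
So the functions $f_\omega(x),f_\omega(\bar x);g_\omega(x),g_\omega(\bar x)$ form a system $\bS_\omega$ on $\{0,1\}^n$. Its defect is $\Delta_\omega=2\log(|g_\omega|/|f_\omega|)$.

Let $f^B_\omega$ be obtained from $f_\omega$ by flipping the coordinates in $B$. If $Z$ is the matrix with rows $\omega[x]$ and $\omega[\bar x]$, then $g_\omega(x)=e^\Delta\bnu(Z)$ and $f^B_\omega(x)=\bmu^\si(Z)$. Every matrix $Z$ arises from exactly $2^n$ pairs $(\omega,x)$. Writing $\langle\cdot\rangle$ for $2^{-n}\sum_\omega$, we get
\[
\langle|f_\omega|\rangle=1,\qquad\langle|g_\omega|\rangle=e^\Delta,\qquad\|e^\Delta\bnu-\bmu^\si\|=\big\langle\|g_\omega-f^B_\omega\|\big\rangle.
\]
Apply Lemma~\ref{l:ltg} to $\bS_\omega$, with $m=\ell=2$. It shows that $g_\omega/|g_\omega|$ and $f_\omega^B/|f_\omega|$ are both within $O(R_\omega(\si))$ of the same product measure, where $R_\omega$ is the total cost in $\bS_\omega$. Hence
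\[
\|\bnu-\bmu^\si\|\ \lesssim\ \Delta+\big\langle|f_\omega|\,R_\omega(\si)\big\rangle.
\]

We bound the terms of $R_\omega(\si)$ in turn. Since $|f_\omega|\Delta_\omega\le2(|g_\omega|-|f_\omega|)$, the Cauchy--Schwarz inequality gives $\langle|f_\omega|\sqrt{\Delta_\omega}\rangle\lesssim\sqrt\Delta$.

Next, let $s\in A$ and $t\in B$. Up to constants and a common tilt, the standard tilt on $\{0,1\}$ is $y_1(k)=4^k$, $y_2(k)=4^{1-k}$. Let $\Phi(x):=4^{x_s+x_t}$. By Lemma~\ref{l:har}(a), the cost $\ka_{st}^\omega(\id,\sw)$ in $\bS_\omega$ satisfies
\[
|f_\omega|\,\ka^\omega_{st}(\id,\sw)\ \lesssim\ |f_\omega|\log\frac{g_\omega(\Phi)}{f^B_\omega(\Phi)}\ \le\ (g_\omega-f^B_\omega)(\Phi).
\]
The right side is linear, so applying $\langle\cdot\rangle$ turns it into $(e^\Delta\bnu-\bmu^\si)(\psi_s\psi_t)$. Here $\psi_t(Z)$ equals $4$, $\frac52$ or $1$, according as $Z^1_t>Z^2_t$, $Z^1_t=Z^2_t$ or $Z^1_t<Z^2_t$.

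When one entry of a column is fixed, $\psi_t$ is a bounded linear combination of three threshold indicators in the other entry. So we can replace the four measures $\la_{st}$ by $\la_s\otimes\la_t$, one at a time, with an error of $O(\zeta_{st})$. We can then match the one-dimensional marginals, with an error of $O(\alpha_s+\alpha'_t)$. Therefore,
\[
\big\langle|f_\omega|\,\ka^\omega_{st}(\id,\sw)\big\rangle\ \lesssim\ \alpha_s+\alpha'_t+\zeta_{st}\,.
\]
The same argument in one coordinate gives $\langle|f_\omega|\ka^\omega_s(\id)\rangle\lesssim\alpha_s$ and $\langle|f_\omega|\ka^\omega_t(\sw)\rangle\lesssim\alpha'_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}(ii)}
Let $\alpha_0:=\Delta$ and $\alpha_{n+1}:=3$. Order the coordinates so that $\alpha_0\le\alpha_1\le\dots\le\alpha_{n+1}$. Let $\eta:=(\Delta/3)^{1/(n+1)}$; we may assume that $\eta\le\frac14$. Take $A=[k]$, where $0\le k\le n$. By Lemma~\ref{l:prod}, each of $\alpha_s$, $\alpha'_t$ and $\zeta_{st}$ is $O(\alpha_s/\alpha_t)$. So Lemma~\ref{l:fib} gives
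\[
\dist(\bS)\ \lesssim\ n\sqrt\Delta\,+\sum_{0\le s\le k<t\le n+1}\frac{\alpha_s}{\alpha_t}\,.
\]
The numbers $\phi_t:=\log\alpha_t/\log(1/\eta)$ have $n+1$ gaps, whose average is $1$. By Lemma~\ref{l:cover}, the $\frac12$-bad gaps, if there are any, have average less than $1$. So some $\frac12$-good index $k$ has $\delta_k\ge1$. For this $k$, the sum above is at most $\eta+\sum_{h\ge2}h\,\eta^{h/2}\lesssim\eta$. Finally, $n\sqrt\Delta\lesssim n\,\eta^{(n+1)/2}\le\eta$. \qed

\subsection{Proof of Corollary~\ref{c:FKG}}
The functions
\[
f_1=(1+f)p,\qquad f_2=(1+g)p,\qquad g_1=(1+f)(1+g)p,\qquad g_2=p
\]
form a system on $\rr^n$ with $\Delta\le\Cov_\pi(f,g)$ and $\nu_2=\pi$. Let $A\sqcup B$ attain $\ve:=\dist(\bS)$. Taking marginals of $\bnu-\bmu^\si$ gives
\[
\|\pi-\mu_{2,A}\otimes\mu_{1,B}\|\le\ve\qquad\text{and}\qquad\|\mu_1-\nu_{1,A}\otimes\pi_B\|\le\ve.
\]
The first bound implies $\|\pi-\pi_A\otimes\pi_B\|\le3\ve$. Write $\nu_{1,A}=\psi\,\pi_A$, where $0\le\psi\le4$. The second bound then implies $\|\mu_1-\psi\pi\|\le13\ve$. Hence $f$ is within $26\ve$ of a function of $x_A$ in $L^1(\pi)$, and so within $52\ve$ of $\E_\pi[f\mid x_A]$. The same holds for $g$ and $B$. Now apply Theorem~\ref{t:main}(ii). \qed

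\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

On $\{\pm1\}^n$, let $\pi(x):=2^{-n}\prod_{t<n}(1+\rho\,x_tx_{t+1})$. This is a log-supermodular probability measure, with $\pi(x_t)=0$ and $\pi(x_sx_t)=\rho^{|s-t|}$. Define
\[
f_{m-1}=(1+\rho x_1)\pi,\quad f_m=(1+\rho x_n)\pi,\quad g_{m-1}=(1+\rho x_1)(1+\rho x_n)\pi,\quad g_m=\pi.
\]
For $i\le m-2$, let $f_i=g_i$ be the indicator of $(1,\dots,1)$. These functions form a system. All of them have mass $1$, except that $|g_{m-1}|=1+\rho^{n+1}$. This gives the stated defect.

Fix $\si$, and let $\la$ be the law of the last row under $\bmu^\si$. Then $\|\bnu-\bmu^\si\|\ge\|\pi-\la\|$. Let $i(t):=\si_t^{-1}(m)$. There are three cases.

If $i(t)\le m-2$ for some $t$, then $\la(x_t)=1$, so $\|\pi-\la\|\ge1$. If $i(1)=m-1$ or $i(n)=m$, then $\la(x_1)=\rho$ or $\la(x_n)=\rho$, so $\|\pi-\la\|\ge\rho$. In the remaining case, we have $i(t)=m$ and $i(t+1)=m-1$ for some $t$. Then
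\[
\la(x_tx_{t+1})\,=\,\mu_m(x_t)\,\mu_{m-1}(x_{t+1})\,=\,\rho^{n+2},\qquad\text{while}\qquad\pi(x_tx_{t+1})=\rho.
\]
So $\|\pi-\la\|\ge\rho-\rho^{n+2}\ge\rho/2$. \qed

\smallskip
The same measure shows that Corollary~\ref{c:FKG} is sharp. The functions $f=(1+\rho x_1)/2$ and $g=(1+\rho x_n)/2$ have covariance $\rho^{n+1}/4$. If $1\notin A$, then $|\E_\pi[x_1\mid x_A]|\le\rho$, so the second term in the corollary is at least $\rho/4$. If $n\notin B$, the same holds for the third term. Otherwise the partition separates two neighbors, and the first term is at least $\rho$.

\section{Final remarks}\label{s:fin}

\subsection{}
For $m\ge3$ and chains of unbounded length, our constant in \eqref{eq:stab} grows quickly with $n$. We do not know whether it can be taken to depend only on $m$. The obstacle is the decomposition into fibers in \S\ref{ss:fibers}, which uses that there are two rows.

\subsection{}
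The quantity $\dist(\bS)$ vanishes exactly on the equality cases, so \eqref{eq:stab} is a bound of Bonnesen type in the sense of \cite[\S1.4]{CP26}. We do not claim that the nearby cross-factoring functions in \eqref{eq:marg} themselves satisfy \eqref{eq:cond}. For the FKG inequality with a strictly positive measure on a finite product of chains, this distinction disappears. There $\pi_A\otimes\pi_B$ is log-supermodular and the two conditional expectations are increasing, so Corollary~\ref{c:FKG} produces an actual equality case. It would be interesting to know whether this can be arranged for all systems with the same exponent.

{\footnotesize
\begin{thebibliography}{GRST21}

\bibitem[AK96]{AK96}
R.~Aharoni and U.~Keich, A generalization of the Ahlswede--Daykin inequality, \emph{Discrete Math.} \textbf{152} (1996), 1--12.

\bibitem[AD78]{AD78}
R.~Ahlswede and D.~E.~Daykin, An inequality for the weights of two families of sets, their unions and intersections, \emph{Z.~Wahrsch.\ Verw.\ Gebiete} \textbf{43} (1978), 183--185.

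\bibitem[AK95]{AK95}
R.~Ahlswede and L.~H.~Khachatrian, Towards characterizing equality in correlation inequalities, \emph{European J.\ Combin.} \textbf{16} (1995), 315--328.

\bibitem[BB80]{BB80}
C.~J.~K.~Batty and H.~W.~Bollmann, Generalised Holley--Preston inequalities on measure spaces and their products, \emph{Z.~Wahrsch.\ Verw.\ Gebiete} \textbf{53} (1980), 157--173.

\bibitem[CP23]{CP23}
S.~H.~Chan and I.~Pak, Multivariate correlation inequalities for $P$-partitions, \emph{Pacific J.\ Math.} \textbf{323} (2023), 223--252.

\bibitem[CP26]{CP26}
S.~H.~Chan and I.~Pak, Equality conditions for correlation inequalities, preprint (2026); \texttt{arXiv:2607.06275}.

\bibitem[CLL26]{CLL26}
F.~Chang, H.~Liu and M.~Liu, A proof of Chv\'atal's conjecture via a sharp correlation inequality, preprint (2026); \texttt{arXiv:2609.19123}.

\bibitem[DKW79]{DKW79}
D.~E.~Daykin, D.~J.~Kleitman and D.~B.~West, The number of meets between two subsets of a lattice, \emph{J.~Combin.\ Theory, Ser.~A} \textbf{26} (1979), 135--156.

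\bibitem[DNS21]{DNS21}
A.~De, S.~Nadimpalli and R.~A.~Servedio, Quantitative correlation inequalities via semigroup interpolation, in \emph{Proc.\ 12th ITCS} (2021), Art.~69.

\bibitem[FKG71]{FKG71}
C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm.\ Math.\ Phys.} \textbf{22} (1971), 89--103.

\bibitem[GRST21]{GRST21}
N.~Gozlan, C.~Roberto, P.-M.~Samson and P.~Tetali, Transport proofs of some discrete variants of the Pr\'ekopa--Leindler inequality, \emph{Ann.\ Sc.\ Norm.\ Super.\ Pisa} (2021); \texttt{arXiv:1905.04038}.

\bibitem[KKM16]{KKM16}
G.~Kalai, N.~Keller and E.~Mossel, On the correlation of increasing families, \emph{J.~Combin.\ Theory, Ser.~A} \textbf{144} (2016), 250--276.

\bibitem[KR80]{KR80}
S.~Karlin and Y.~Rinott, Classes of orderings of measures and related correlation inequalities~I, \emph{J.~Multivariate Anal.} \textbf{10} (1980), 467--498.

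\bibitem[LR99]{LR99}
T.~Leighton and S.~Rao, Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms, \emph{J.~ACM} \textbf{46} (1999), 787--832.

\bibitem[L+21]{L+21}
G.~Lorberbom, D.~D.~Johnson, C.~J.~Maddison, D.~Tarlow and T.~Hazan, Learning generalized Gumbel-max causal mechanisms (2021); \texttt{arXiv:2111.06888}.

\bibitem[LS06]{LS06}
L.~Lov\'asz and M.~Saks, A localization inequality for set functions, \emph{J.~Combin.\ Theory, Ser.~A} \textbf{113} (2006), 726--735.

\bibitem[MMR25]{MMR25}
M.~Madiman, J.~Melbourne and C.~Roberto, Four function theorems through optimal transport and entropic analogs, preprint (2025); \texttt{arXiv:2512.19003}.

\bibitem[Reu87]{Reu87}
K.~Reuter, Note on the Ahlswede--Daykin inequality, \emph{Discrete Math.} \textbf{65} (1987), 209--212.

\bibitem[RS93]{RS93}
Y.~Rinott and M.~Saks, Correlation inequalities and a conjecture for permanents, \emph{Combinatorica} \textbf{13} (1993), 269--277.

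\bibitem[Slo20]{Slo20}
B.~A.~Slomka, A remark on discrete Brunn--Minkowski type inequalities via transportation of measure (2020); \texttt{arXiv:2008.00738}.

\bibitem[Tal96]{Tal96}
M.~Talagrand, How much are increasing sets positively correlated?, \emph{Combinatorica} \textbf{16} (1996), 243--258.

\bibitem[Tes26]{Tes26}
P.~Tesio, How much do increasing events occur disjointly?, preprint (2026); \texttt{arXiv:2610.32658}.

\end{thebibliography}
}

\end{document}
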